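\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathtt v}
\newcommand{\exc}{\mathrm{exc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Fractal contact lines in the SDRI model]{Fractal contact lines for minimizers of the SDRI model in 3d}
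\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q20, 35R35, 74G65, 74R10}
\keywords{SDRI, minimal configurations, contact line, delamination, Hausdorff dimension, oscillatory singularity}

\begin{document}

\begin{abstract}
The model of Kholmatov and Piovano for Stress-Driven Rearrangement Instabilities (SDRI) is considered in dimension three, for a homogeneous crystal on a flat homogeneous substrate, with isotropic surface tension, constant adhesion coefficient and constant mismatch strain. For a nonempty open set of pairs of elasticity tensors, large mismatch and weak adhesion, the contact line of every minimizer is shown to have Hausdorff dimension strictly larger than one. Moreover, the bonded region has infinite perimeter and the strain is not in $L^p$ for some $p<4$. Hence the regularity theory of contact lines in capillarity does not survive the addition of elasticity, and the bounds conjectured by De Giorgi for the Mumford--Shah functional are false for cracks along an interface between two elastic solids. The proof rests on the construction of two materials between which no straight delamination front is minimizing, whatever its direction and its loading mode.
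\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that a strained crystal of least energy can meet its substrate along a fractal. We work with the variational model for Stress-Driven Rearrangement Instabilities (SDRI) \cite{AT,Gr} developed by Kholmatov and Piovano in \cite{KP1,KP2,KP3}. No roughness is put into the data: the substrate is flat, the surface tension is isotropic, and all coefficients are constant in each of the two materials.

The unknowns of the model are the region $A$ occupied by the crystal in a container $\Omega$ and the displacement $u$ of the crystal and of the substrate $S$. The energy
\[
\cF(A,u)=\mathcal S(A,u)+\cW(A,u)
\]
is the sum of a surface term and of a linearly elastic term, in which a mismatch strain accounts for the difference between the two lattices. The surface term charges a tension $\varphi$ on the free boundary, $2\varphi$ on cracks, and $\varphi$ on the part of the contact surface $\Sigma=\p\Omega\cap\p S$ where the crystal is delaminated. An adhesion coefficient $\beta$ is charged on the \emph{bonded region}
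\[
B=\Sigma\cap\p^*A\setminus J_u .
\]
The boundary $\Gamma$ of $B$ in $\Sigma$ is the \emph{contact line}. It includes both the curves along which the free surface reaches the substrate and the delamination fronts.

Minimizers were first obtained in the plane, with a bound on the number of boundary components \cite{KP1}. The bound was removed in \cite{KP2}, where density estimates were also proved, and these results were extended to all dimensions in \cite{KP3}; see \cite{CF} for films and voids with Dirichlet conditions. Two of the problems left open in \cite[Section 1]{KP3} are the contact-angle conditions and the finer structure of the singularities.

The available evidence suggests that $\Gamma$ should have codimension two in $\R^n$. Without elasticity the model is a capillarity problem. If $|\beta|<\varphi$, the wetted region then has locally finite perimeter, and the contact line is regular and obeys Young's law outside an $\cH^{n-2}$-null set \cite{Ta,DPM}. For planar strained films that are graphs, Young's law was proved by Davoli and Piovano \cite{DP}. If only delamination is allowed and the displacement is scalar, one obtains the thin one-phase problem \cite{CRS,DSS}, whose free boundary has locally finite $\cH^{n-2}$-measure and is smooth outside a smaller set \cite{EKPSS}. For the Mumford--Shah functional De Giorgi \cite{DG} conjectured that the singular set has dimension at most $n-2$ and that $\nabla u\in L^p_{\rm loc}$ for all $p<4$; see \cite{AFH}. In the plane, proofs of the Mumford--Shah conjecture have recently been given \cite{De,OA}. In linear elasticity, partial regularity of cracks is known in the plane \cite{FLS1,FLS2,LLN}. In higher dimension uniform rectifiability is known \cite{La}, as is $\eps$-regularity under a separation condition \cite{LL}.

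We prove that this expectation is wrong in the physical dimension. By Theorem \ref{teo:main}, there is a nonempty open set of pairs of elasticity tensors such that, for large mismatch and weak adhesion, \emph{every} minimizer satisfies
\[
\dim_{\cH}\Gamma\ge s>1,\qquad P(B;\Sigma)=+\infty,\qquad e(u)\notin L^p\ \text{ for } p>6-2s .
\]
Voids and cracks are allowed, and no graph assumption is made. The Griffith model with delamination is included as the case $A=\Omega$. In particular, the points near which $\Gamma$ is not a $C^1$ curve form a set of dimension larger than one, so that no contact-angle theorem of the form proved in \cite{DPM} can hold for the SDRI model in general. By Theorem \ref{teo:debonding}, when delamination is the only failure mechanism, the front of every local minimizer has dimension at least $s$ near \emph{each} of its points.

The mechanism combines two effects known in fracture mechanics. First, a straight front can be unstable under wavy perturbations; such perturbations were analysed by Rice \cite{Ri}, by Gao and Rice \cite{GR}, and for interface cracks by Lazarus and Leblond \cite{LaLe}. Second, between dissimilar materials the displacement behaves like $r^{1/2\pm\ii\varsigma}$ at distance $r$ from the front \cite{Wi,Suo}. The mixture of fracture modes therefore rotates as one zooms in, and a minimizing front has to be stable for all the mixtures through which it passes. We construct two materials for which, in every direction, each such orbit of mixtures contains an unstable one. The front can then never become straight.

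Our tensors are explicit and strongly anisotropic, while the exponent $s$ comes from a compactness argument. We make no claim about isotropic materials, nor about De Giorgi's conjectures for the Mumford--Shah functional itself. As in \cite{KP1,KP2,KP3}, no non-interpenetration constraint is imposed.

\subsection{Organization of the paper and outline of the proofs}

Section \ref{sec:setting} contains the setting, the main results and the definition of the tensors.

In Section \ref{sec:fronts} we prove that straight fronts are not minimizing. We reduce the problem to a nonlocal one on the interface, classify its one-dimensional solutions, and test them with a domain variation of the kind used in \cite{DSS}.

In Section \ref{sec:compactness} we let the ratio between adhesion energy and surface tension tend to zero. Cracks in the crystal disappear in the limit, whereas thin voids survive as a height function $h$. The main tools are a Lipschitz approximation and the Korn inequality of Cagnetti, Chambolle and Scardia \cite{CCS}.

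In Section \ref{sec:decay} we show that a cube in which the crystal is partly bonded and nearly flat contains at least $2/\rho$ cubes of the same kind and of relative size $\rho$. That uniform non-flatness raises the dimension is a principle of Bishop and Jones \cite{BJ} and David \cite{Da}; we use a version of it based on the perimeter. Voids could stop this branching by opening at Young's angle. We show that this can happen in only $O(1/\rho)$ cubes, by an estimate on $\Delta h$ in the spirit of the bounds on the dimension of planar harmonic measure \cite{JW}.

The main results are proved in Section \ref{sec:proofs}. Appendix \ref{app} collects auxiliary results.

\section{Mathematical setting}\label{sec:setting}

We identify $\R^2$ with $\Pi:=\{x_3=0\}\subset\R^3$ and write $x=(x',x_3)$ and $\xi^\perp:=(-\xi_2,\xi_1)$. For $x\in\Pi$ let $Q_r(x):=x+(-r,r)^2$ and $K_r(x):=Q_r(x)\times(-r,r)$. We omit $x$ if $x=0$ and $r$ if $r=1$. Both volume and area in $\Pi$ are denoted by $|\cdot|$. For a set $A$ of finite perimeter, $\p^*A$, $\nu_A$ and $A^{(1)}$ are its reduced boundary, its outer normal and its set of points of density one \cite{AFP}. For $u\in GSBD^2$, $e(u)$ and $J_u$ are the approximate symmetric gradient and the jump set \cite{DM}. The difference between the upper and lower traces of $u$ on $\Pi$ is $[u]$.

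\subsection{The SDRI model}

The container, the substrate and the contact surface are
\[
\Omega:=Q\times(0,1),\qquad S:=Q\times(-1,0),\qquad \Sigma:=Q .
\]
Following \cite{KP3}, let $\mathcal C$ be the family of pairs $(A,u)$ with $A\subset\Omega$ of finite perimeter and $u\in GSBD^2(K)\cap H^1_{\rm loc}(S)$. By Korn's inequality $u\in H^1(S)$. The energy is
\begin{align*}
\cF(A,u):={}&\int_AW^+(e(u)-M_0)\,dx+\int_SW^-(e(u))\,dx+\beta\,|\Sigma\cap\p^*A\setminus J_u|\\
&+\varphi\,\Big(\cH^2(\Omega\cap\p^*A)+2\cH^2(A^{(1)}\cap J_u)+|\Sigma\cap\p^*A\cap J_u|\Big).
\end{align*}
We assume:
\begin{itemize}
\item[(H1)] $W^\pm(M)=\C^\pm M:M$, where $\C^\pm$ are constant elasticity tensors, positive definite on symmetric matrices;
\item[(H2)] $\varphi=\delta^{-2}$ and $\beta=\delta^{-2}-1$ for some $\delta\in(0,1)$;
\item[(H3)] $M_0=e_0I$ for some $e_0>0$.
\end{itemize}
Thus delamination costs $\varphi-\beta=1$ per unit area, and $|\beta|<\varphi$. We write $\C=\C^\pm$ and $W=W^\pm$ in $\{\pm x_3>0\}$. We consider the problem
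\begin{equation}\label{problem}
\min\{\cF(A,u):\ (A,u)\in\mathcal C,\ |A|\ge\fm\},\qquad \fm\in(0,|\Omega|].
\end{equation}
It has solutions by Theorem \ref{teo:KP}. If $(A,u)$ is one of them, then it also solves the problem of \cite{KP3} with prescribed volume $|A|$, and every solution of the latter problem solves \eqref{problem}.

For measurable $B\subset Q$ we set
\[
\Gamma(B):=\{x\in Q:\ 0<|B\cap Q_r(x)|<4r^2\ \text{ for all small } r>0\}.
\]
This set is contained in the topological boundary of every representative of $B$.

\subsection{Localized energies and auxiliary model}

Let $\delta\ge0$ and let $F$ be a symmetric matrix. If $\delta>0$, a \emph{state} with parameters $(\delta,F)$ is a pair $X=(A,u)\in\mathcal C$. Its bonded region is $B_X:=\Sigma\cap\p^*A\setminus J_u$, its rescaled void volume is $\cV_X:=|\Omega\setminus A|/\delta$, and its elastic energy and \emph{excess} in a Borel set $O\subset K$ are
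\begin{align}
\cW_X(O)&:=\int_{O\cap A}W^+(e(u))\,dx+\int_{O\cap S}W^-(e(u)+F)\,dx,\label{defW}\\
\cE_X(O)&:=\frac1{\delta^2}\Big(\int_{O\cap\Omega\cap\p^*A}(1+\nu_A\cdot\mathbf e_3)\,d\cH^2+2\cH^2(O\cap A^{(1)}\cap J_u)\Big).\notag
\end{align}
If $\delta=0$, a state is a pair $X=(u,h)$ with $u\in H^1(K\setminus\Pi;\R^3)$ and $0\le h\in H^1(Q)$. It describes a crystal $\{x_3>\delta h\}$ in the limit $\delta\to0$. In this case $\cW_X$ is given by \eqref{defW} with $A=\Omega$, and
\[
B_X:=\{[u]=0\}\cap\{h=0\},\qquad \cV_X:=\int_Qh,\qquad \cE_X(O):=\frac12\int_{O\cap Q}|\nabla h|^2 .
\]
In both cases we set
\[
\cG_X(O):=\cW_X(O)+\cE_X(O)-|O\cap B_X|,\qquad \Lambda_X(x,r):=r^{-2}\cW_X(K_r(x))+r|F|^2 .
\]

\begin{definition}
A state $X$ of finite energy is a \emph{local minimizer} if $\cG_X(K)\le\cG_{X'}(K)$ for every state $X'$ with the same parameters which coincides with $X$ outside a compact subset of $K$ and satisfies $\cV_{X'}\le\cV_X$.
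\end{definition}

The \emph{rescaling} of $X$ to a cube $K_r(x)\subset K$ is given by $(A-x)/r$, $r^{-1/2}u(x+r\,\cdot)$ and $r^{-1}h(x+r\,\cdot)$. It has parameters $(\delta,r^{1/2}F)$, and each of the three terms of $\cG$ is multiplied by $r^{-2}$. Rescalings of local minimizers are local minimizers.

A state $(u,0)$ with parameters $(0,0)$ is a local minimizer if and only if $u$ minimizes the \emph{debonding energy}
\begin{equation}\label{debonding}
\int_{K\setminus\Pi}W(e(u))\,dx+|Q\cap\{[u]\ne0\}|
\end{equation}
under perturbations with compact support in $K$.

\subsection{Main results}

In the following statements $\mathscr U$ is the nonempty open set of pairs $(\C^+,\C^-)$ provided by Theorem \ref{teo:nofront}, and $v_0>0$ is an absolute constant.

\begin{theorem}[\textbf{Fractal contact lines}]\label{teo:main}
For every $(\C^+,\C^-)\in\mathscr U$ there are $s>1$ and $e_*>0$ with the following property. For every $e_0\ge e_*$ there is $\delta_*>0$ such that, if {\rm(H1)--(H3)} hold with $\delta<\delta_*$ and $|\Omega|-v_0\le\fm\le|\Omega|$, then every solution $(A,u)$ of \eqref{problem} and its bonded region $B$ satisfy, in some cube $K'=K_r(x)\subset\subset K$,
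\begin{itemize}
\item[(1)] $\dim_{\cH}(\Gamma(B)\cap K')\ge s$;
\item[(2)] $B$ has infinite perimeter in $\Sigma\cap K'$;
\item[(3)] $e(u)\notin L^p((A\cup S)\cap K')$ for every $p>6-2s$.
\end{itemize}
\end{theorem}

\begin{theorem}[\textbf{Delamination fronts are nowhere regular}]\label{teo:debonding}
Let $(\C^+,\C^-)\in\mathscr U$, let $u$ minimize \eqref{debonding} under compactly supported perturbations, and let $B:=\{[u]=0\}$. Then in every neighbourhood of every point of $\Gamma(B)$ the set $\Gamma(B)$ has dimension at least $s$ and $B$ has infinite perimeter.
\end{theorem}

\subsection{Examples}\label{sec:examples}

We now define the tensors around which $\mathscr U$ is built. Let $b=(b_1,b_2,b_3)$ be a basis of $\R^3$ with determinant $2$. For $w,\sigma\in(0,1/10)$ let
\[
c_{11}=c_{22}=\sigma^{-1},\qquad c_{33}=\sigma^{-3},\qquad c_{13}=c_{23}=\sigma,\qquad c_{12}=w^2\sigma,\qquad c_{kj}=c_{jk}.
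\]
For a symmetric matrix $M=\sum_{j,k}M_{jk}\,b_j\otimes b_k$ set
\[
W_{b,\sigma}(M):=2\sum_jc_{jj}M_{jj}^2+2\sum_{j<k}c_{jk}\big(4M_{jk}^2-2M_{jj}M_{kk}\big).
\]
This quadratic form is positive definite by diagonal dominance. For $\gamma\in(0,1/10)$ let
\begin{gather*}
a_1=(1,\gamma,1),\qquad a_2=(1,-\gamma,-1),\qquad a_3=(-1,1,0),\qquad a_4=(-1,-1,0),\\
a_5=(0,1,0),\qquad a_6=(1,0,1).
\end{gather*}
The first four vectors span $\R^3$, and
\begin{equation}\label{vectors}
a_1+a_2+a_3+a_4=0,\qquad a_1\times a_2=(0,2,-2\gamma),\qquad a_3\times a_4=(0,0,2).
\end{equation}
The two materials are
\begin{equation}\label{materials}
W^+:=W_{(a_1,a_2,a_5),\,\gamma^{3/2}\sigma},\qquad W^-:=W_{(a_3,a_4,a_6),\,\sigma}.
\end{equation}
We shall choose first $\gamma$, then $w$, and then $\sigma$ sufficiently small.

\section{Instability of straight fronts}\label{sec:fronts}

A \emph{straight minimizer} with normal $\nu\in\mathbb S^1$ is a field $u$ which, for every $R>0$, belongs to $H^1(K_R\setminus\Pi)$, minimizes the debonding energy in $K_R$ under compactly supported perturbations, and satisfies
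\begin{equation}\label{straight}
\{[u]=0\}=\{x\in\Pi:x\cdot\nu<0\}\ \text{ a.e.},\qquad \sup_{R>0}R^{-2}\int_{K_R}|e(u)|^2<\infty .
\end{equation}

\begin{theorem}[\textbf{No straight fronts}]\label{teo:nofront}
For suitable $\gamma,w,\sigma$ the pair \eqref{materials} has an open neighbourhood $\mathscr U$ no element of which admits a straight minimizer.
\end{theorem}

We first recall how the elastic energy is expressed through the jump. Solving the equilibrium equations in the two half-spaces by the Fourier transform in $x'$, one finds, for compactly supported $\phi\in H^{1/2}(\R^2;\R^3)$,
\begin{equation}\label{symbol}
\inf_{[\Phi]=\phi}\int_{\R^3}W(e(\Phi))\,dx=\int_{\R^2}\hat\phi^{\,*}m\,\hat\phi\,d\xi=:\cN_m(\phi),
\end{equation}
where $\Phi\in H^1(\R^3\setminus\Pi)$ has bounded support. The \emph{symbol} $m(\xi)$ is a positive definite Hermitian matrix. It is smooth for $\xi\neq0$ and positively one-homogeneous, it satisfies $m(-\xi)=\overline{m(\xi)}$, and it depends smoothly on $\C^\pm$. The infimum is attained in the homogeneous Sobolev space by a field $U_\phi$, and $\int\C e(U_\phi):e(\Phi)=\langle m(D)\phi,[\Phi]\rangle$ for all $\Phi$.

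Away from the origin the kernel of $m(D)$ is bounded by $C\|m\|_{C^4(\mathbb S^1)}|x|^{-3}$. Hence
\[
\cQ_m(v;\phi):=\cN_m(\phi)+2\langle m(D)v,\phi\rangle
\]
is well defined whenever $v\in H^{1/2}_{\rm loc}$ and $(1+|x|)^{-3}v\in L^1$. We use the same notation for scalar symbols. Given $\nu$, we use the coordinates $y_1=x\cdot\nu$, $y_2=x\cdot\nu^\perp$, $y_3=x_3$.

\begin{definition}
A function $v$ vanishing on $\{y_1<0\}$ is \emph{$m$-stable} if $\cQ_m(v;\phi)\ge0$ for every compactly supported $\phi\in H^{1/2}$ such that $v+\phi=0$ a.e.\ in $\{y_1<g(y_2)\}$ for some $g\in C_c(\R)$ with $\int g=0$.
\end{definition}

Stability is preserved by dilations and by multiplication by constants.

\subsection{One-dimensional profiles}

The next lemma shows that a straight minimizer is one of the classical oscillatory fields of \cite{Wi,Suo}.

\begin{lemma}\label{lem:profiles}
Write $m(\nu)=\mathsf R+\ii\mathsf N$ with $\mathsf R,\mathsf N$ real, and assume $\mathsf N\ne0$. Let $0,\pm\mu$, with $0<\mu<1$, be the eigenvalues of $\ii\mathsf R^{-1}\mathsf N$, and define $\varsigma$ by $e^{2\pi\varsigma}=(1-\mu)/(1+\mu)$. If there is a straight minimizer with normal $\nu$, then there are $k_0\in\R^3$ with $\mathsf Nk_0=0$ and $k_1\in\C^3$ such that
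\[
k(\theta):=k_0+\Re(e^{\ii\theta}k_1)
\]
satisfies $\mathsf Rk(\theta)\cdot k(\theta)=1$ and $(y_1)_+^{1/2}k(\theta+\varsigma\log y_1)$ is $m$-stable, for every $\theta\in\R$.
\end{lemma}

\begin{proof}
Let $u$ be the straight minimizer and $v:=[u]$.

\emph{Step 1: $v$ depends only on $y_1$.} Call $U$ an equilibrium if $[U]=0$ on $\{y_1<0\}$ and $\int\C e(U):e(\Phi)=0$ for all $\Phi$ of bounded support with $[\Phi]=0$ on $\{y_1<0\}$. By minimality $u$ is an equilibrium. Since $U$ does not jump on half of $Q_R$, Korn's inequality gives a single rigid displacement $a_R$ with
\begin{equation}\label{korn}
\int_{K_R\setminus\Pi}|\nabla(U-a_R)|^2+R^{-2}|U-a_R|^2\le C\int_{K_R}|e(U)|^2 .
\end{equation}
Difference quotients of $U$ in $y_2$ are equilibria. By Caccioppoli's inequality and \eqref{korn}, $\p_2U$ is therefore an equilibrium and
\[
\int_{K_R}|e(\p_2U)|^2\le CR^{-2}\int_{K_{3R}}|e(U)|^2 .
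\]
Applying this twice and using \eqref{straight}, we get $e(\p_2u)\in L^2(\R^3)$ and $e(\p_2^2u)=0$. Hence $e(\p_2u)=0$. Thus $[\p_2u]$ is affine and vanishes on a half-plane, so $v=v(y_1)$. By \eqref{straight}, \eqref{korn} and the trace inequality,
\begin{equation}\label{growth}
\int_0^R|v|^2\,dy_1\le CR^2\qquad\text{for all }R>0.
\end{equation}

\emph{Step 2: $v$ is $m$-stable and $m(D)v=0$ in $\{y_1>0\}$.} Let $\chi_R$ be a cut-off function between $K_R$ and $K_{2R}$, and let $U_R:=U_{\chi_Rv}$. Comparison with $\chi_R(u-a_{2R})$ shows that the energy of $U_R$ is at most $CR^2$. In $K_R$ the field $u-U_R$ has no jump and solves the transmission problem across the flat interface. The interior estimate for this problem gives $|e(u-U_R)|^2\le C/R$ in $K_{R/2}$. Hence for every $\Phi$ of bounded support
\[
\int\C e(u):e(\Phi)=\lim_{R\to\infty}\langle m(D)(\chi_Rv),[\Phi]\rangle=\langle m(D)v,[\Phi]\rangle .
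\]
This gives the equation. If $[\Phi]=\phi$ is as in the definition of stability, passing from $u$ to $u+\Phi$ does not decrease the bonded area in a large square, because $\int g=0$. Therefore it does not decrease the elastic energy. Taking the infimum over $\Phi$ we obtain $\cQ_m(v;\phi)\ge0$.

\emph{Step 3: conclusion.} On functions of $y_1$ the symbol is $|\xi_1|\mathsf R+\ii\xi_1\mathsf N$. Expand $v$ in a basis of eigenvectors of $\ii\mathsf R^{-1}\mathsf N$. The component $f$ with eigenvalue $\mu$ vanishes on $(-\infty,0)$ and solves $(|D|+\mu D)f=0$ on $(0,\infty)$, where $D=-\ii\,d/dy_1$. The function
\[
G(z):=\frac1{2\pi\ii}\int_0^\infty\frac{f(y)}{(y-z)^2}\,dy
\]
is holomorphic off $[0,\infty)$. Its distributional boundary values satisfy $G^+-G^-=f'$ and $G^++G^-=\ii|D|f$, so that $(1+\mu)G^++(1-\mu)G^-=0$ on $(0,\infty)$. By the choice of $\varsigma$, the function $H(z):=(-z)^{1/2-\ii\varsigma}G(z)$ has no jump across $(0,\infty)$ and is holomorphic in $\C\setminus\{0\}$.

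By \eqref{growth}, $|H(z)|\le C|z|^2/|\Im z|^2$. The submean inequality for $\log|H|$ on the disc with centre $z$ and radius $|z|/2$ shows that $H$ is bounded, hence constant. Therefore $f$ is a multiple of $(y_1)_+^{1/2+\ii\varsigma}$. The eigenvalues $-\mu$ and $0$ give in the same way the exponents $1/2-\ii\varsigma$ and $1/2$.

As $v$ is real, $v=(y_1)_+^{1/2}k(\varsigma\log y_1)$, where $k_0$ and $k_1$ lie in the eigenspaces of $0$ and $\mu$. The eigenspaces are $\mathsf R$-orthogonal, so $\mathsf Rk(\theta)\cdot k(\theta)$ is constant. It is nonzero by \eqref{straight} and can be normalized. Finally, since $\varsigma\ne0$, the dilations of $v$ produce all phases $\theta$.
\end{proof}

\subsection{The symbol of the two materials}

Let $q_i(\xi):=|\zeta_i\cdot\xi|$, where
\[
\zeta_1=(\gamma-\ii w,1),\quad \zeta_2=(-\gamma-\ii w,1),\quad \zeta_3=(1,-1+\ii w),\quad \zeta_4=(1,1+\ii w).
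\]
With $a\wedge b:=a\otimes b-b\otimes a$, define
\[
Y_0:=\sum_{i=1}^4\frac{a_i\otimes a_i}{q_i},\qquad m_0:=Y_0^{-1},\qquad Y_1:=\frac{\gamma^{3/2}\xi_1}{q_1q_2}\,a_1\wedge a_2+\frac{\xi_2}{q_3q_4}\,a_3\wedge a_4 .
\]

\begin{lemma}\label{lem:symbol}
Fix $\gamma$ and $w$. The symbol $m_\sigma$ of the pair \eqref{materials} satisfies, in $C^4(\mathbb S^1)$ as $\sigma\to0$,
\[
\Re (m_\sigma^{-1})=Y_0+O(\sigma),\qquad \Im (m_\sigma^{-1})=-w^2\sigma Y_1+O(\sigma^2).
\]
\end{lemma}

\begin{proof}
Let $(f_j)$ be the basis dual to $(b_j)$, so that $f_j\times f_k=b_l/2$ for cyclic $(j,k,l)$. For $u=\sum u_jb_j$ the components of $e(u)$ are $\frac12(f_k\cdot\nabla u_j+f_j\cdot\nabla u_k)$. Hence
\[
W_{b,\sigma}(e(u))=2\sum_{j,k}c_{jk}(f_k\cdot\nabla u_j)^2-2\sum_{(j,k,l)\text{ cyclic}}c_{jk}\,b_l\cdot(\nabla u_j\times\nabla u_k).
\]
The second sum is a null Lagrangian:
\[
\int_{\{\pm x_3>0\}}b_l\cdot(\nabla u_j\times\nabla u_k)=\mp\int_\Pi u_j\,b_l\cdot(\mathbf e_3\times\nabla u_k).
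\]
The first sum consists of three scalar energies. The least value of $\int \mathsf A\nabla U\cdot\nabla U$ in a half-space, for given trace, has the symbol $\big((\mathsf A\mathbf e_3\cdot \mathbf e_3)(\mathsf A\xi\cdot\xi)-(\mathsf A\mathbf e_3\cdot\xi)^2\big)^{1/2}$.

Set $\ell_j:=b_j\cdot\xi^\perp$. By Lagrange's identity, the least energy in $\{\pm x_3>0\}$ for given traces of $(u_1,u_2,u_3)$ has the symbol $Z^\pm$ with
\[
Z^\pm_{jj}=\big(c_{j2}c_{j3}\ell_1^2+c_{j1}c_{j3}\ell_2^2+c_{j1}c_{j2}\ell_3^2\big)^{1/2},\qquad Z^\pm_{jk}=-Z^\pm_{kj}=\pm\ii c_{jk}\ell_l
\]
for cyclic $(j,k,l)$. Thus
\[
Z_{11}^2=\ell_2^2+w^2\ell_3^2+O(\sigma^2),\qquad Z_{22}^2=\ell_1^2+w^2\ell_3^2+O(\sigma^2),\qquad Z_{33}^2=\frac{\ell_1^2+\ell_2^2}{\sigma^2}+O(\sigma^2).
\]
The triple $(\ell_1,\ell_2,\ell_3)$ equals $(\gamma\xi_1-\xi_2,\,-\gamma\xi_1-\xi_2,\,\xi_1)$ for the crystal and $(\xi_1+\xi_2,\,\xi_2-\xi_1,\,-\xi_2)$ for the substrate. So $(Z_{11},Z_{22})$ equals $(q_1,q_2)$, respectively $(q_3,q_4)$, up to $O(\sigma^2)$, and $1/Z_{33}=O(\sigma)$.

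By the Neumann series, the real part of $(Z^\pm)^{-1}$ is $\operatorname{diag}(1/Z_{11},1/Z_{22},0)+O(\sigma)$. Up to $O(\sigma^2)$, its imaginary part has only the $(1,2)$ entry $\mp c_{12}\ell_3/(Z_{11}Z_{22})$ and the opposite $(2,1)$ entry. Finally, minimizing over the two traces with given difference shows that $m_\sigma^{-1}$ is the sum over the two materials of $\sum_{j,k}(Z^{-1})_{jk}\,b_j\otimes b_k$. The lemma follows.
\end{proof}

\subsection{Second variation}

Fix $\nu$, let $p_i:=q_i(\nu)$, and define real $\alpha_i,\varkappa_i$ and complex $z_i$ by
\[
\frac{\zeta_i\cdot\nu^\perp}{\zeta_i\cdot\nu}=\alpha_i+\ii\varkappa_i=\ii z_i .
\]
Since $|\zeta_i|\le2$ and $\Im\big(\overline{\zeta_i\cdot\nu}\;\zeta_i\cdot\nu^\perp\big)=w$, we have
\begin{equation}\label{zeta}
\varkappa_i=\frac w{p_i^2},\qquad p_i|z_i|\le2,\qquad \frac w2\le p_i\le2,\qquad p_ip_l|z_i-z_l|=|\det(\zeta_i,\zeta_l)|\le2(p_i+p_l).
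\end{equation}
Here $\det(\zeta_1,\zeta_2)=2\gamma$, and $|\det(\zeta_i,\zeta_l)|\ge1/2$ for the other pairs of distinct indices. Let $d_1=d_2:=\gamma$ and $d_3=d_4:=1$. For a vector $t$ we write $t_i:=t\cdot a_i$, $i=1,\dots,4$, so that $\sum t_i=0$ by \eqref{vectors}.

\begin{lemma}\label{lem:second}
Let $k\in\R^3$ be such that $(y_1)_+^{1/2}k$ is $m_0$-stable, and let $t:=m_0(\nu)k$. Then
\begin{equation}\label{stability}
d_l|t_l|\le C\,\Theta\quad\text{for }l=1,\dots,4,\qquad\text{where }\ \Theta^2:=w\sum_{i=1}^4\frac{t_i^2}{p_i^3},
\end{equation}
and $C$ depends only on a positive lower bound for $p_l$.
\end{lemma}

\begin{proof}
Let $V:=\Re\sqrt{y_1+\ii y_3}$ in $\{y_3>0\}$, with trace $V_0=(y_1)_+^{1/2}$, and let $r:=|y_1+\ii y_3|$. We have $k=\sum(t_i/p_i)a_i$. If $\phi=\sum\phi_ia_i$, the Cauchy--Schwarz inequality and the definition of $Y_0$ give $\cN_{m_0}(\phi)\le\sum\cN_{q_i}(\phi_i)$. Moreover $m_0(D)(V_0k)=t|D|V_0$ and $q_i(D)V_0=p_i|D|V_0$. Hence
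\begin{equation}\label{split}
\cQ_{m_0}(V_0k;\phi)\le\sum_{i=1}^4\cQ_{q_i}\Big(\frac{t_i}{p_i}V_0;\phi_i\Big).
\end{equation}

\emph{Step 1: the competitor.} Let $\chi\in C_c^\infty(\R)$ be even and equal to $1$ near $0$, let $L>1$, and let $\psi\in C_c^\infty((-2,-1);\C)$. Set
\[
f_i:=\sin(y_2-\alpha_iy_1)\,e^{-\varkappa_ir}\chi(y_2/L)\chi(r/L),\qquad \Psi:=\Im\big(\psi(y_1)e^{\ii y_2}\big)\chi(y_2/L).
\]
The functions $f_i$ are Lipschitz. For small $\eta$ we can thus define $V^i$ by
\[
V^i(y_1+\eta f_i(y),y_2,y_3)=V(y).
\]
Let $\vartheta_i$ be the trace of $V^i-V$, and take $\phi_i:=(t_i/p_i)\vartheta_i+\eta\Psi$. Since $\sum a_i=0$, the function $\Psi$ does not contribute to $\phi$. Therefore $V_0k+\phi$ vanishes for $y_1<g(y_2):=\eta\sin(y_2)\chi(y_2/L)$, and $\int g=0$.

By stability the right-hand side of \eqref{split} is nonnegative. In its expansion the terms $2\eta t_i\langle|D|V_0,\Psi\rangle$ add up to zero, and we obtain
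\begin{equation}\label{three}
0\le\sum_{i=1}^4\Big(\frac{t_i^2}{p_i^2}\cQ_{q_i}(V_0;\vartheta_i)+2\eta\frac{t_i}{p_i}\langle\vartheta_i,q_i(D)\Psi\rangle+\eta^2\cN_{q_i}(\Psi)\Big).
\end{equation}
We divide by $\eta^2L\int\chi^2$ and let first $\eta\to0$ and then $L\to\infty$.

\emph{Step 2: the three terms.} In the coordinates $y$ we have $q_i(\xi)=p_i|\xi_1+(\alpha_i+\ii\varkappa_i)\xi_2|$. This is the symbol of the half-space energy $p_i\int|\nabla_iU|^2$, where $\nabla_i:=(\p_1+\alpha_i\p_2,\varkappa_i\p_2,\p_3)$, and $V$ solves its Euler--Lagrange equation. Hence
\[
\cQ_{q_i}(V_0;\vartheta_i)\le p_i\int_{\{y_3>0\}}\big(|\nabla_iV^i|^2-|\nabla_iV|^2\big).
\]
Write $V_1=\p_1V$ and $V_3=\p_3V$. After a change of variables the last integral equals
\[
\eta\int\Big((V_3^2-V_1^2)\p_1f_i-2V_1V_3\p_3f_i-2\alpha_iV_1^2\p_2f_i\Big)+\eta^2\int\frac{V_1^2|\nabla_if_i|^2}{1+\eta\p_1f_i}.
\]
As $(V_3^2-V_1^2,-2V_1V_3)=-(y_1,y_3)/(4r^2)$, the coefficient of $\eta$ is $\frac\pi4\int f_i(0,y_2,0)\,dy_2=0$. Without the cut-off functions one has $|\nabla_if_i|^2=\varkappa_i^2e^{-2\varkappa_ir}$, and $V_1^2=(r+y_1)/(8r^2)$. So in the limit the first terms of \eqref{three} contribute at most
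\[
\sum_i\frac{t_i^2}{p_i}\,\frac{\pi\varkappa_i}{16}=\frac\pi{16}\Theta^2 .
\]

Next, $\vartheta_i/\eta\to-\frac12(y_1)_+^{-1/2}f_i|_{y_3=0}$ in distributions, with supports in a fixed compact set. Let $\Xi_i(y_1):=(y_1)_+^{-1/2}e^{-(\varkappa_i+\ii\alpha_i)y_1}$. By Plancherel's theorem the second term tends to
\[
-\frac{t_i}{2p_i}\Re\int\bar\psi\;q_i(D,1)\Xi_i\,dy_1 .
\]
We have $\int e^{-\ii\xi_1y_1}\Xi_i\,dy_1=\sqrt\pi\,(\varkappa_i+\ii(\xi_1+\alpha_i))^{-1/2}$. Multiplying by $q_i(\xi_1,1)$ gives $p_i\sqrt\pi\,(z_i-\ii\xi_1)^{1/2}$. Therefore
\[
q_i(D,1)\Xi_i=-\frac{p_i}2|y_1|^{-3/2}e^{-z_i|y_1|}\qquad\text{for }y_1<0.
\]
The third terms contribute at most $C\|\psi\|_{C^1}^2$, because $q_i(\xi)\le2|\xi|$. Altogether,
\[
0\le\frac\pi{16}\Theta^2+\frac14\Re\int\bar\psi\,|y_1|^{-3/2}\sum_it_ie^{-z_i|y_1|}\,dy_1+C\|\psi\|_{C^1}^2 .
\]
Optimizing over the complex multiples of $\psi$ and renaming the test function, we get
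\begin{equation}\label{weak}
\Big|\int_1^2\psi(y)\sum_it_ie^{-z_iy}\,dy\Big|\le C\|\psi\|_{C^1}\Theta\qquad\text{for all }\psi\in C_c^\infty((1,2);\C),
\end{equation}
with an absolute constant $C$.

\emph{Step 3: separation of the exponentials.} Fix $\chi_0\in C_c^\infty(1,2)$ with integral $1$ and take
\[
\psi:=\Big(\prod_{i\ne l}p_i\Big(\frac d{dy}-z_i\Big)\Big)\big(\chi_0e^{z_ly}\big).
\]
By \eqref{zeta}, $\|\psi\|_{C^1}$ is bounded in terms of a lower bound for $p_l$. Integration by parts shows that the integral in \eqref{weak} equals $t_l\prod_{i\ne l}p_i(z_l-z_i)$. By \eqref{zeta} its modulus is at least $c\,d_l|t_l|$.
\end{proof}

By \eqref{vectors}, the antisymmetric matrix $Y_1(\nu)$ never vanishes. Its kernel is spanned by
\[
t^0:=\frac{\gamma^{3/2}\nu_1}{p_1p_2}\,a_1\times a_2+\frac{\nu_2}{p_3p_4}\,a_3\times a_4,
\]
for which
\begin{equation}\label{axis}
t^0_1=-t^0_2=\frac{2\nu_2}{p_3p_4},\qquad t^0_3=-t^0_4=\frac{2\gamma^{3/2}\nu_1}{p_1p_2}.
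\end{equation}
This is the axis around which the mixture of modes rotates.

\begin{lemma}\label{lem:orbits}
One can choose $\gamma$ and $w$ so that the following holds for every $\nu$. Let $k(\theta)=k_0+\Re(e^{\ii\theta}k_1)$ be nonzero for all $\theta$, with $m_0(\nu)k_0\in\R t^0$. Then $(y_1)_+^{1/2}k(\theta)$ fails to be $m_0$-stable for some $\theta$.
\end{lemma}

\begin{proof}
Here $c,C$ are absolute constants and $C_\gamma$ depends only on $\gamma$. Let $j$ be an index for which $p_j$ is smallest. Let $l:=3$ if $j\in\{1,2\}$ and $l:=1$ if $j\in\{3,4\}$. By \eqref{zeta}, $p_l\ge1/8$ and $p_i\ge\gamma/2$ for all $i\ne j$.

Write $m_0(\nu)k(\theta)=\lambda t^0+\Re(e^{\ii\theta}t^1)$. Choose $\theta$ with $\Re(e^{\ii\theta}t^1_j)=0$. After replacing $\theta$ by $\theta+\pi$ if necessary, $t:=m_0(\nu)k(\theta)$ satisfies
\begin{equation}\label{phase}
t_j=\lambda t^0_j,\qquad |t_l|\ge|\lambda t^0_l| .
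\end{equation}
Suppose that the corresponding profile is stable. By \eqref{stability}, $|t_i|\le C_\gamma\Theta$ for $i\ne j$, and then also for $i=j$ since $\sum t_i=0$. Note that $\Theta>0$, because $t\neq0$. It follows that $\Theta^2\le wt_j^2/p_j^3+C_\gamma w\Theta^2$. If $w$ is small in terms of $\gamma$, then
\[
0<\Theta^2\le\frac{2wt_j^2}{p_j^3}\le\frac{4t_j^2}{p_j^2}.
\]
In particular $\lambda\ne0$. Using $|t_j|\le C_\gamma\Theta$ again, we find $p_j^3\le C_\gamma w$, so $p_j\le\gamma$ for small $w$. Now \eqref{stability} for the index $l$ and \eqref{phase} give
\begin{equation}\label{final}
d_l|t^0_l|\le C\,|t^0_j|/p_j .
\end{equation}

If $j\in\{1,2\}$, then $|\nu_2|\le2\gamma$, $|\nu_1|\ge1/2$, $p_1p_2\le3\gamma p_j$ and $p_3,p_4\ge1/8$. By \eqref{axis}, $|t^0_j|\le C\gamma$ and $|t^0_3|\ge c\gamma^{1/2}/p_j$. So \eqref{final} gives $\gamma^{1/2}\le C\gamma$.

If $j\in\{3,4\}$, then $|\nu_2|\ge1/2$, $p_3p_4\le2p_j$ and $p_1,p_2\ge1/8$. By \eqref{axis}, $|t^0_j|\le C\gamma^{3/2}$ and $|t^0_1|\ge c/p_j$. So \eqref{final} gives $\gamma\le C\gamma^{3/2}$.

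Both conclusions are false for small $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:nofront}]
Fix $\gamma,w$ as in Lemma \ref{lem:orbits}. Let $\mathscr U_\sigma$ be the open set of pairs whose symbol satisfies $\|m^{-1}-m_\sigma^{-1}\|_{C^4(\mathbb S^1)}<\sigma^2$. Suppose that, for a sequence $\sigma_n\to0$, some pair in $\mathscr U_{\sigma_n}$, with symbol $m^n$, admits a straight minimizer with normal $\nu^n$. We may assume $\nu^n\to\nu$. By Lemma \ref{lem:symbol},
\[
m^n\to m_0,\qquad \sigma_n^{-1}\Im\big((m^n)^{-1}\big)\to-w^2Y_1\qquad\text{in }C^4(\mathbb S^1).
\]
In particular $\Im m^n(\nu^n)\ne0$ for large $n$. Lemma \ref{lem:profiles} gives $\varsigma_n\to0$ and functions $k^n(\theta)$, which converge along a subsequence to some $k(\theta)=k_0+\Re(e^{\ii\theta}k_1)$ that never vanishes. The vectors $k_0^n$ and $m^n(\nu^n)k^n_0$ are both real, so the latter lies in the kernel of $\Im(m^n(\nu^n)^{-1})$. In the limit $Y_1(\nu)m_0(\nu)k_0=0$, that is, $m_0(\nu)k_0\in\R t^0$.

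We claim that $v:=(y_1)_+^{1/2}k(\theta)$ is $m_0$-stable for every $\theta$, which contradicts Lemma \ref{lem:orbits}. We use the coordinates attached to $\nu^n$ for the $n$-th problem. The $m^n$-stable functions $v^n:=(y_1)_+^{1/2}k^n(\theta+\varsigma_n\log y_1)$ are bounded by $C|y|^{1/2}$. They converge to $v$ in $W^{1,3/2}_{\rm loc}$, hence in $H^{1/2}_{\rm loc}$.

Let $\phi,g$ be admissible for $v$, and let $\chi\in C_c^\infty(\R^2)$ equal $1$ on the region between $\{y_1=0\}$ and $\{y_1=g(y_2)\}$. Then $\phi^n:=\phi+\chi(v-v^n)$ is admissible for $v^n$, and
\[
0\le\cQ_{m^n}(v^n;\phi^n)\to\cQ_{m_0}(v;\phi).
\]
The claim follows. Thus we can take $\mathscr U:=\mathscr U_\sigma$ with $\sigma$ small.
\end{proof}

\section{Compactness and lower semicontinuity}\label{sec:compactness}

From now on $(\C^+,\C^-)\in\mathscr U$ is fixed. In this section $X_j$ are states with parameters $(\delta_j,F_j)$ such that
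\begin{equation}\label{bounds}
\delta_j\to0,\qquad F_j\to F,\qquad \sup_j\big(\cW_{X_j}(K)+\cE_{X_j}(K)\big)<\infty,\qquad \inf_j|B_{X_j}|>0 .
\end{equation}
We may assume that either all $\delta_j$ are positive, with $X_j=(A_j,u_j)$, or all vanish, with $X_j=(u_j,h_j)$.

\begin{proposition}\label{prop:lsc}
After passing to a subsequence and subtracting rigid displacements from $u_j$, there are pairs $(\tilde u_j,h_j)$ converging weakly in $H^1(K\setminus\Pi)\times H^1(Q)$ to a state $X=(u,h)$ with parameters $(0,F)$, and the following hold.
\begin{itemize}
\item[(a)] If $\delta_j=0$, then $(\tilde u_j,h_j)=X_j$. If $\delta_j>0$, then $0\le\delta_jh_j\to0$ uniformly, and outside a set $\omega_j\subset\Omega$ with $|\omega_j|\le C\delta_j^3$ we have $A_j=\Omega\cap\{x_3>\delta_jh_j\}$ and $\tilde u_j=u_j$ in $A_j\cup S$.
\item[(b)] $|B_{X_j}\setminus B_X|\to0$, and for every open $O\subset K$
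\[
\liminf_j\cW_{X_j}(O)\ge\cW_X(O),\qquad \liminf_j\cE_{X_j}(O)\ge\cE_X(O).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $\delta_j>0$, and let $g_j$, $G_j$ and $A_{g_j}$ be given by Lemma \ref{lem:graph} for $A_j$. Then $|Q\setminus G_j|\le C\delta_j^2$, and $g_j=0$ a.e.\ on $B_{X_j}\cap G_j$. By Poincar\'e's inequality $h_j:=g_j/\delta_j$ is bounded in $H^1(Q)$. Being equi-Lipschitz, the $g_j$ tend to $0$ uniformly.

The function $u_j\chi_{A_j}$ belongs to $GSBD^2(A_{g_j})$. Its jump set is contained in $(A_j^{(1)}\cap J_{u_j})\cup\p^*(A_j\Delta A_{g_j})$ up to a null set, so it has measure at most $C\delta_j^2$. By Theorem \ref{teo:CCS} this function coincides, outside a set $\omega_j'$ of perimeter at most $C\delta_j^2$, with some $\tilde u_j\in H^1(A_{g_j})$ whose strain is bounded in $L^2$.

The domains $A_{g_j}$ are uniformly Lipschitz, so Korn's inequality holds in them with a uniform constant. Subtracting a rigid displacement $a_j^+$, reflecting across the graph of $g_j$ and adding $a_j^+$ back, we extend $\tilde u_j$ to $\Omega$ with $\tilde u_j-a_j^+$ bounded in $H^1(\Omega)$. Let $\tilde u_j:=u_j$ in $S$ and $\omega_j:=\omega_j'\cup(A_j\Delta A_{g_j})$. By the trace and isoperimetric inequalities,
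\[
\cH^2(\p^*\omega_j)\le C\delta_j^2,\qquad |\omega_j|\le C\delta_j^3 .
\]
At a.e.\ point of $B_{X_j}\cap G_j\setminus\p^*\omega_j$ the set $\omega_j$ has density $0$, so $\tilde u_j$ and $u_j$ have the same upper trace. Therefore
\begin{equation}\label{bonded}
|B_{X_j}\setminus\tilde B_j|\to0,\qquad \tilde B_j:=\{[\tilde u_j]=0\}\cap\{h_j=0\}.
\end{equation}
If $\delta_j=0$, then \eqref{bonded} and the bounds on $h_j$ and $\tilde u_j-a_j^+$ are immediate.

In both cases we subtract a rigid displacement so that $u_j$ is bounded in $H^1(S)$. Then $a_j^+$ is bounded in $L^2(\tilde B_j)$. Since $|\tilde B_j|\ge c>0$, the sequence $a_j^+$ is bounded, and we can extract a weakly convergent subsequence of $(\tilde u_j,h_j)$. We have $|[\tilde u_j]|+h_j\to|[u]|+h$ in $L^2(Q)$, which together with \eqref{bonded} gives $|B_{X_j}\setminus B_X|\to0$.

The two inequalities in (b) are clear if $\delta_j=0$. If $\delta_j>0$, the first follows from $\chi_{A_j\setminus\omega_j}e(\tilde u_j)\rightharpoonup e(u)$ in $L^2(\Omega)$. For the second let $Q'\subset\subset O\cap Q$, $\eta\in(0,1)$ and $G_j':=G_j\cap\{|\nabla g_j|\le\eta\}$. By \eqref{graph2}, for large $j$,
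\[
\cE_{X_j}(O)\ge\frac{1-\eta^2}2\int_{Q'\cap G_j'}|\nabla h_j|^2 .
\]
Since $|Q\setminus G_j'|\to0$, we have $\chi_{G_j'}\nabla h_j\rightharpoonup\nabla h$. We conclude by letting $j\to\infty$, $\eta\to0$ and $Q'\nearrow O\cap Q$.
\end{proof}

\begin{proposition}\label{prop:compact}
If in addition the $X_j$ are local minimizers, then $X$ is a local minimizer, $|B_{X_j}\Delta B_X|\to0$, and for every $K_r(x)\subset\subset K$
\[
\cW_{X_j}(K_r(x))\to\cW_X(K_r(x)),\qquad \cE_{X_j}(K_r(x))\to\cE_X(K_r(x)).
\]
\end{proposition}

\begin{proof}
We may assume that the measures $|e(\tilde u_j)|^2dx+|\nabla h_j|^2dx'+\cE_{X_j}$ converge weakly* in $K$ to a finite measure $\lambda$. Let $X'=(u',h')$ coincide with $X$ outside a compact subset of $K$, with $\int h'\le\int h$. We claim that
\begin{equation}\label{limsup}
\limsup_j\cG_{X_j}(K_r)\le\cG_{X'}(K_r)
\end{equation}
for all $r$ close to $1$ with $\lambda(\p K_r)=0$.

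It suffices to treat the cases $\int h'<\int h$ and $h'=h=0$. Indeed, if $\int h'=\int h>0$, we replace $h'$ by $(1-\tau\phi)h'$, where $\phi\in C_c^\infty(Q;[0,1])$ and $\int\phi h'>0$, and let $\tau\searrow0$.

Let $r$ be such that $X'=X$ outside a compact subset of $K_r$. Fix $r<r'<r''<1$, let $O:=K_{r''}\setminus K_r$, and let $\chi$ be a cut-off function between $K_r$ and $K_{r'}$. Set
\[
u_j':=\chi u'+(1-\chi)\tilde u_j,\qquad h_j':=\chi h'+(1-\chi)h_j .
\]
If $\delta_j=0$, let $X_j':=(u_j',h_j')$ and $r_j:=r'$.

If $\delta_j>0$, we choose by Fubini's theorem $r_j\in(r',r'')$ with
\[
\cH^2(\omega_j\cap\p K_{r_j})\le C\delta_j^3/(r''-r').
\]
We also require that the traces on $\p K_{r_j}$ of the sets and functions involved agree with their restrictions, which holds for a.e.\ radius. Let $X_j'=(A_j',\cdot)$ equal $X_j$ outside $K_{r_j}$. Inside $K_{r_j}$ we take the displacement $u_j'$ and the crystal
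\[
\{x_3>\min(\delta_jh_j',r/2)\}.
\]
In the case $h'=h=0$ we take the union of this set with $A_j$. By Proposition \ref{prop:lsc}(a), the new boundary and jump on $\p K_{r_j}$ lie in $\omega_j$ for large $j$. Their excess is $O(\delta_j)$.

For large $j$ we have $\cV_{X_j'}\le\cV_{X_j}$. If $h'=h=0$ this holds by construction. Otherwise it follows from
\[
\cV_{X_j'}-\cV_{X_j}\le\int_Q\chi(h'-h_j)+O(\delta_j^2)\to\int_Q(h'-h)<0 .
\]

The excess of the epigraph above is at most $\frac12\int|\nabla h_j'|^2$, and the excess of a union is at most the sum of the excesses. Moreover $\tilde u_j\to u$ and $h_j\to h$ in $L^2$, so the terms containing $\nabla\chi$ tend to zero. By minimality,
\begin{align*}
\cG_{X_j}(K_r)-|O\cap Q|&\le\cG_{X_j}(\overline{K_{r_j}})\le\cG_{X_j'}(\overline{K_{r_j}})\\
&\le\cG_{X'}(K_r)+C\lambda(\overline O)+C|O|+o(1).
\end{align*}
Letting $j\to\infty$ and then $r''\searrow r$ proves \eqref{limsup}.

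By Proposition \ref{prop:lsc}(b), each of the three terms of $\cG$ is lower semicontinuous on $K_r$. Hence \eqref{limsup} shows that $X$ is a local minimizer. For $X'=X$ it shows that each term converges on $K_r$. The remaining assertions follow from Proposition \ref{prop:lsc}(b), since $\cW_X$ and $\cE_X$ do not charge boundaries of cubes centred on $\Pi$.
\end{proof}

\section{Decay estimates and branching}\label{sec:decay}

We first collect the properties of the local minimizers of the auxiliary model.

\begin{proposition}\label{prop:aux}
There is $C_1>0$, depending only on $\C^\pm$, such that every local minimizer $X=(u,h)$ with $\delta=0$ has the following properties.
\begin{itemize}
\item[(a)] If $K_R(x)\subset\subset K$ and $r\le R$, then $\Lambda_X(x,r)\le C_1\big((r/R)^{1/2}\Lambda_X(x,R)+1\big)$.
\item[(b)] $\Delta h$ is a nonnegative measure. If $Q_{4r}(x)\subset\subset Q$ and $|B_X\cap Q_r(x)|\ge r^2$, then
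\[
\cE_X(K_r(x))^{1/2}\le C_1\,\Delta h(Q_{4r}(x)).
\]
\item[(c)] If $h=0$ and $0<|B_X\cap Q_R|<|Q_R|$ for some $R\le 1$, then $P(B_X;Q_R)=+\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\bar u$ minimize the elastic energy in $K_r(x)\setminus\Pi$ with $\bar u=u$ on $\p K_r(x)$ and no condition on $\Pi$. Comparing $X$ with $(\bar u,h)$ gives $\int_{K_r(x)}W(e(u-\bar u))\le4r^2$. The fields $\bar u$ above $\Pi$ and $\bar u+Fx$ below $\Pi$ solve constant-coefficient systems with zero traction on $\Pi$. By regularity up to the flat boundary, for $\tau\in(0,1/2)$,
\[
\cW_X(K_{\tau r}(x))\le C\tau^3\cW_X(K_r(x))+8r^2 .
\]
Thus $\Lambda_X(x,\tau r)\le C\tau\Lambda_X(x,r)+8\tau^{-2}$. We fix $\tau$ with $C\tau\le\tau^{1/2}$ and iterate.

(b) Comparing $X$ with $(u,(h-\tau\phi)_+)$, for $0\le\phi\in C_c^\infty(Q)$ and $\tau\searrow0$, gives $\Delta h\ge0$. Let $D$ be the disc with centre $x$ and radius $4r$, and let $H\ge h$ be harmonic in $D$ with the boundary values of $h$. Then $H-h$ is the Green potential of $\Delta h$, so $\int_D(H-h)\le Cr^2\Delta h(D)$. Since $h=0$ on $B_X$, it follows that $\inf_{Q_r(x)}H\le C\Delta h(D)$. By Harnack's inequality $h\le H\le C\Delta h(D)$ in $Q_{2r}(x)$. We conclude by Caccioppoli's inequality for nonnegative subharmonic functions.

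(c) Otherwise the reduced boundary of $B_X$ contains a point $x\in Q_R$, at which the blow-ups of $B_X$ converge to a half-plane. By (a), $\Lambda_X(x,r)\le2C_1$ for small $r$. Let $r_j\to0$. For each $L\in\mathbb N$ we apply Proposition \ref{prop:compact} to the rescalings of $X$ to $K_{Lr_j}(x)$, whose second parameters tend to $0$. We normalize the rigid displacements in the lower half of $K_{r_j}(x)$ and pass to a diagonal subsequence. The limit is a straight minimizer, contrary to Theorem \ref{teo:nofront}.
\end{proof}

\begin{definition}
A cube $K_r(x)\subset K$ is \emph{$\eps$-active} for $X$ if
\[
r^2\le|B_X\cap Q_r(x)|\le3r^2,\qquad \cE_X(K_r(x))\le\eps r^2,\qquad \Lambda_X(x,r)\le2C_1 .
\]
It is \emph{strictly $\eps$-active} if all the inequalities are strict.
\end{definition}

These notions are invariant under rescaling.

\begin{proposition}[\textbf{Branching}]\label{prop:branch}
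There are $\eps,\rho\in(0,1)$ and $\delta_0>0$ with the following property. If $X$ is a local minimizer with $0\le\delta\le\delta_0$ and $K$ is $\eps$-active for $X$, then $\Lambda_X(0,1)>\eps$ and $K$ compactly contains at least $2/\rho$ pairwise disjoint strictly $\eps$-active cubes $K_\rho(x_i)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the case $\delta=0$.} Suppose that the assertion fails for each choice $\eps=\rho=\rho_j:=1/j$, and let $X_j=(u_j,h_j)$ be counterexamples. Along a subsequence \eqref{bounds} holds. Let $X=(u,h)$ be the limit given by Proposition \ref{prop:compact}. Then $1\le|B_X|\le3$ and $\nabla h=0$, so $h=0$.

If $\Lambda_X(0,1)$ were zero, then $[u]$ would be affine, and $B_X$ would have measure $0$ or $4$. By lower semicontinuity we deduce that $\Lambda_{X_j}(0,1)>1/j$ for large $j$.

Fix $R<1$ with $0<|B_X\cap Q_R|<|Q_R|$. The continuous functions
\[
b_j(x):=\frac{|B_{X_j}\cap Q_{\rho_j}(x)|}{4\rho_j^2}
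\]
converge to $\chi_{B_X}$ in $L^1(Q_R)$. Choose a maximal family of points $x_1,\dots,x_{n_j}\in Q_R\cap\{b_j=1/2\}$ such that the squares $Q_{4\rho_j}(x_i)$ are pairwise disjoint. We claim that
\begin{equation}\label{many}
n_j\rho_j\to\infty .
\end{equation}
Indeed, the squares $Q_{8\rho_j}(x_i)$ cover $Q_R\cap\{b_j=1/2\}$. Hence the boundary in $Q_R$ of the set
\[
E_j:=\{b_j>1/2\}\cup\bigcup_iQ_{8\rho_j}(x_i)
\]
lies on the boundaries of these squares, and $P(E_j;Q_R)\le64n_j\rho_j$. If $n_j\rho_j$ were bounded along a subsequence, the total area of the squares would tend to zero. Then $E_j\to B_X$ in $L^1(Q_R)$ and $P(B_X;Q_R)<\infty$, contrary to Proposition \ref{prop:aux}(c).

By Proposition \ref{prop:aux}(a), $\Lambda_{X_j}(x_i,\rho_j)<2C_1$ for all $i$ when $j$ is large. Let $\phi\in C_c^\infty(Q;[0,1])$ equal $1$ near $\overline{Q_R}$. By Proposition \ref{prop:aux}(b), for large $j$,
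\[
\sum_i\cE_{X_j}(K_{\rho_j}(x_i))^{1/2}\le C_1\int\phi\,d\Delta h_j=-C_1\int\nabla\phi\cdot\nabla h_j\le C_R\,j^{-1/2}.
\]
So $\cE_{X_j}(K_{\rho_j}(x_i))\ge\rho_j^2/j$ for at most $C_R/\rho_j$ indices. The remaining cubes are strictly $1/j$-active. By \eqref{many} there are more than $2/\rho_j$ of them for large $j$, a contradiction.

\emph{Step 2: small positive $\delta$.} Fix $\eps$ and $\rho$ as in Step 1, and suppose that there are counterexamples $X_j$ with $\delta_j\to0$. By Propositions \ref{prop:lsc} and \ref{prop:compact}, a subsequence converges to a local minimizer $X$ with $\delta=0$ for which $K$ is $\eps$-active. Step 1 applies to $X$. By Proposition \ref{prop:compact}, the finitely many cubes it provides are strictly $\eps$-active for $X_j$ when $j$ is large. Also $\liminf_j\Lambda_{X_j}(0,1)\ge\Lambda_X(0,1)>\eps$. This is a contradiction.
\end{proof}

With these constants we set
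\[
N:=\lceil2/\rho\rceil,\qquad s:=\frac{\log N}{\log(1/\rho)}\in(1,2].
\]

\begin{proposition}\label{prop:cantor}
Let $X$ be a local minimizer with $\delta\le\delta_0$, and let $K':=K_r(x)$ be $\eps$-active. Then $\dim_{\cH}(\Gamma(B_X)\cap K')\ge s$ and $P(B_X;Q_r(x))=+\infty$. Moreover, $e(u)\notin L^p((A\cup S)\cap K')$ for $p>6-2s$, where $A=\Omega$ if $\delta=0$.
\end{proposition}

\begin{proof}
Rescaling and iterating Proposition \ref{prop:branch}, we obtain a tree of $\eps$-active cubes in which each cube compactly contains $N$ disjoint children. The $n$-th generation consists of $N^n$ disjoint cubes of radius $r_n=\rho^nr$.

The limit set of the tree is compact. It is contained in $\Gamma(B_X)\cap K'$, since each neighbourhood of each of its points contains an active cube. Let $\mu$ be the image on the limit set of the uniform probability measure on the branches of the tree. A ball of radius $r_n$ meets a bounded number of closed cubes of generation $n$, so its $\mu$-measure is at most $CN^{-n}=C(r_n/r)^s$. The mass distribution principle gives the bound on the dimension.

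By the relative isoperimetric inequality in each square of generation $n$,
\[
P(B_X;Q_r(x))\ge cN^nr_n\ge c\,2^nr\to\infty .
\]
Finally, $\Lambda_X>\eps$ on every cube of the tree. For large $n$ the integral of $|e(u)|^2$ over the part of such a cube in $A\cup S$ is therefore at least $cr_n^2$. By H\"older's inequality, for $p>6-2s\ge2$,
\[
\int_{(A\cup S)\cap K'}|e(u)|^p\ge cN^nr_n^{3-p/2}=c\,r^sr_n^{3-p/2-s}\to\infty .\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

It remains to find one active cube.

\begin{lemma}\label{lem:start}
Let $X=(u,0)$ be a local minimizer with $\delta=0$, and let $Q'\subset Q$ be an open square with $0<|B_X\cap Q'|<|Q'|$. Then there is a strictly $\eps$-active cube $K_r(x)\subset\subset K$ with $Q_r(x)\subset Q'$.
\end{lemma}

\begin{proof}
Join a density point of $B_X$ to a density point of its complement by a segment in $Q'$. For every small $r$ there is, by continuity, a point $x$ of the segment with $|B_X\cap Q_r(x)|=2r^2$. The excess is zero, and $\Lambda_X(x,r)<2C_1$ for small $r$ by Proposition \ref{prop:aux}(a).
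\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
\emph{Step 1: the energy in terms of the excess.} To $(A,u)\in\mathcal C$ we associate the state $X=(A,u-M_0x)$ with parameters $(\delta,M_0)$. Let $T\subset Q$ be the set of $x'$ such that the trace of $\chi_A$ at $(x',1)$ is zero. The divergence theorem gives
\[
|\Sigma\cap\p^*A|=\int_{\Omega\cap\p^*A}\nu_A\cdot\mathbf e_3\,d\cH^2+4-|T|,
\]
and therefore
\begin{equation}\label{identity}
\cF(A,u)-4\delta^{-2}=\cG_X(K)-\delta^{-2}|T| .
\end{equation}
In particular, the state associated with a solution of \eqref{problem} is a local minimizer.

Let $\exc(A)$ be as in Lemma \ref{lem:graph}. We claim that
\begin{equation}\label{top}
|T|\le\tfrac34\exc(A)\qquad\text{if }|\Omega\setminus A|\le v_0,
\end{equation}
for a small absolute constant $v_0$. For a.e.\ $x'\in T$, the vertical section of $A$ either has an upper endpoint in $(0,1)$ or is empty. The first alternative occurs on a set of area at most $\int_{\Omega\cap\p^*A}(\nu_A\cdot\mathbf e_3)_+\le\frac12\exc(A)$. The set $T_0$ where the second occurs has area at most $v_0$, so we may assume $\exc(A)\le4v_0$.

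The function $g$ of Lemma \ref{lem:graph} then satisfies $\int_Qg\le Cv_0$. Being Lipschitz with an absolute constant, it is at most $1/2$ if $v_0$ is small. Since $|A\Delta A_g|\le|Q\setminus G|\le Cv_0$, the relative isoperimetric inequality gives
\[
|T_0|\le2|A\Delta A_g|\le C\exc(A)^{3/2}\le\tfrac14\exc(A).
\]
This proves \eqref{top}.

\emph{Step 2: the problem without voids and cracks.} Let $\mathsf g$ be the infimum of $\cG_X(K)$ over all states $X=(u,0)$ with parameters $(0,M_0)$. Take $u=0$ in $\Omega$ and $u=-(1-\chi_r)M_0x$ in $S$, with $\chi_r$ a cut-off function between $K_r$ and $K_{2r}$. This gives $\mathsf g\le Ce_0^2r^3-4r^2$, so $\mathsf g<0$.

On the other hand, the minimum of the elastic energy \eqref{defW} over the fully bonded fields $u\in H^1(K)$ equals $c_0e_0^2$. Here $c_0>0$, because the identity map does not agree on $Q$ with a rigid displacement. Let $e_*:=2c_0^{-1/2}$. For $e_0\ge e_*$ we conclude that
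\begin{equation}\label{partial}
X=(u,0)\ \text{ and }\ \cG_X(K)<0\qquad\Longrightarrow\qquad0<|B_X|<4 .
\end{equation}

\emph{Step 3: conclusion.} Fix $e_0\ge e_*$. By Proposition \ref{prop:cantor} it suffices to show that, for small $\delta$, the state of every solution has an $\eps$-active cube compactly contained in $K$. Suppose that this fails for solutions with $\delta_j\to0$ and $\fm_j\ge|\Omega|-v_0$, and let $X_j$ be their states. The competitors with $A=\Omega$ and no cracks are admissible in \eqref{problem}. By \eqref{identity} and \eqref{top},
\begin{equation}\label{global}
\cW_{X_j}(K)+\tfrac14\cE_{X_j}(K)-|B_{X_j}|\le\mathsf g<0 .
\end{equation}
Hence \eqref{bounds} holds. Let $X=(u,h)$ be the limit of a subsequence. By Proposition \ref{prop:lsc}(b),
\[
\liminf_j\big(\cW_{X_j}(K)-|B_{X_j}|\big)\ge\cW_X(K)-|B_X|\ge\cG_{(u,0)}(K)\ge\mathsf g .
\]
Together with \eqref{global} this gives $\cE_{X_j}(K)\to0$. So $h=0$ and $\cG_X(K)=\mathsf g$.

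By Proposition \ref{prop:compact}, $X$ is a local minimizer. By \eqref{partial} and Lemma \ref{lem:start} it has a strictly $\eps$-active cube $K'\subset\subset K$. By Proposition \ref{prop:compact} again, $K'$ is $\eps$-active for $X_j$ when $j$ is large, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:debonding}]
The state $(u,0)$ is a local minimizer with parameters $(0,0)$. Apply Lemma \ref{lem:start} to an arbitrarily small square centred at a point of $\Gamma(B)$, and then Proposition \ref{prop:cantor}.
\end{proof}

\appendix
\section{}\label{app}

We state here the two results on $GSBD$ functions used above, and we prove the Lipschitz approximation lemma. The first statement combines the compactness and lower-semicontinuity theorems of \cite[Section 2]{KP3}.

\begin{theorem}[Kholmatov--Piovano]\label{teo:KP}
If $(A_j,u_j)\in\mathcal C$ and $\sup_j\cF(A_j,u_j)<\infty$, then there is $(A,u)\in\mathcal C$ such that, along a subsequence, $|A_j\Delta A|\to0$ and $\cF(A,u)\le\liminf_j\cF(A_j,u_j)$.
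\end{theorem}

The next statement is \cite[Theorem 1.2]{CCS}. For the uniformity of the constant see the remarks after Theorem 4.1 there, and also \cite[Section 3]{CFS}.

\begin{theorem}[Cagnetti--Chambolle--Scardia]\label{teo:CCS}
Let $O\subset\R^3$ be a bounded Lipschitz domain and let $u\in GSBD^2(O)$ satisfy $\cH^2(J_u)<\infty$. Then there are a set $\omega\subset O$ and $\tilde u\in H^1(O;\R^3)$ with $\tilde u=u$ in $O\setminus\omega$ and
\[
\cH^2(\p^*\omega)\le C\cH^2(J_u),\qquad \int_O|e(\tilde u)|^2\le C\int_O|e(u)|^2 .
\]
The constant $C$ depends only on the Lipschitz character of $O$.
\end{theorem}

The last lemma is a variant of the Lipschitz approximation of minimal surface theory. It requires no minimality.

\begin{lemma}\label{lem:graph}
Let $A\subset\Omega$ have finite perimeter, and let $\exc(A):=\int_{\Omega\cap\p^*A}(1+\nu_A\cdot\mathbf e_3)\,d\cH^2$. There are a $C$-Lipschitz function $g:Q\to[0,1]$ and a Borel set $G\subset Q$, with $C$ an absolute constant, such that $A$ coincides with $A_g:=\{x\in\Omega:x_3>g(x')\}$ in $G\times(0,1)$ and
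\begin{equation}\label{graph1}
|Q\setminus G|+\int_Q|\nabla g|^2+P(A\Delta A_g;\Omega)\le C\exc(A).
\end{equation}
Moreover, for every Borel set $O\subset K$,
\begin{equation}\label{graph2}
\int_{O\cap\Omega\cap\p^*A}(1+\nu_A\cdot\mathbf e_3)\,d\cH^2\ge\int_{\{x'\in G:\,(x',g(x'))\in O\}}\Big(\sqrt{1+|\nabla g|^2}-1\Big)\,dx' .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the projection onto $Q$ of the measure $(1+\nu_A\cdot\mathbf e_3)\cH^2$ restricted to $\Omega\cap\p^*A$. By the slicing theory of $BV$ functions \cite[Section 3.11]{AFP}, a.e.\ vertical section of $A$ is a finite union of intervals. Their endpoints in $(0,1)$ are the points of $\p^*A$ on the line, with $\nu_A\cdot\mathbf e_3<0$ at lower endpoints and $\nu_A\cdot\mathbf e_3>0$ at upper ones. The number of lower endpoints exceeds that of upper endpoints by at most one. By the area formula, for Borel $E\subset Q$,
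\begin{equation}\label{columns}
\cH^2\big(\p^*A\cap(E\times(0,1))\big)\le|E|+\mu(E).
\end{equation}

Let $f(x')$ be the length of the section of $\Omega\setminus A$. By \eqref{columns}, $|Df|\le\mathcal L^2+\mu$. Let $G$ be the set of Lebesgue points of $f$ at which the above description of the section holds, the section has no upper endpoint in $(0,1)$, and the maximal function of $\mu$ is at most $1$. Then $|Q\setminus G|\le C\mu(Q)$, the section over $x'\in G$ is $(f(x'),1)$, and $f|_G$ is $C$-Lipschitz by the usual maximal function estimate. Let $g:Q\to[0,1]$ be a Lipschitz extension of $f|_G$.

After removing a null set from $G$, the reduced boundaries of $A$ and $A_g$ coincide in $G\times(0,1)$, and their normals agree a.e.\ there. Since $\nabla g=0$ a.e.\ on $\{g=0\}\cup\{g=1\}$, this gives \eqref{graph2}, and hence the bound on $\int|\nabla g|^2$. The bound on the perimeter in \eqref{graph1} follows from \eqref{columns} with $E=Q\setminus G$.
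\end{proof}

\begin{thebibliography}{99}

\bibitem{AFH} L. Ambrosio, N. Fusco, J. E. Hutchinson, Higher integrability of the gradient and dimension of the singular set for minimisers of the Mumford--Shah functional, Calc. Var. Partial Differential Equations 16 (2003).

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AT} R. J. Asaro, W. A. Tiller, Interface morphology development during stress corrosion cracking I, Metall. Trans. 3 (1972).

\bibitem{BJ} C. J. Bishop, P. W. Jones, Wiggly sets and limit sets, Ark. Mat. 35 (1997).

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, Y. Sire, Variational problems with free boundaries for the fractional Laplacian, J. Eur. Math. Soc. 12 (2010).

\bibitem{CCS} F. Cagnetti, A. Chambolle, L. Scardia, Korn and Poincar\'e--Korn inequalities for functions with a small jump set, Math. Ann. 383 (2022).

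\bibitem{CF} V. Crismale, M. Friedrich, Equilibrium configurations for epitaxially strained films and material voids in three-dimensional linear elasticity, arXiv:1910.03845.

\bibitem{CFS} V. Crismale, M. Friedrich, F. Solombrino, Integral representation for energies in linear elasticity with surface discontinuities, arXiv:2005.06866.

\bibitem{DM} G. Dal Maso, Generalised functions of bounded deformation, J. Eur. Math. Soc. 15 (2013).

\bibitem{Da} G. David, Hausdorff dimension of uniformly non flat sets with topology, Publ. Mat. 48 (2004).

\bibitem{DP} E. Davoli, P. Piovano, Analytical validation of the Young--Dupr\'e law for epitaxially-strained thin films, arXiv:1809.09991.

\bibitem{De} F. Deangelis, Solution of the Mumford--Shah conjecture, arXiv:2609.26732.

\bibitem{DG} E. De Giorgi, Free discontinuity problems in calculus of variations, in \emph{Frontiers in Pure and Applied Mathematics}, North-Holland, 1991.

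\bibitem{DPM} G. De Philippis, F. Maggi, Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law, Arch. Ration. Mech. Anal. 216 (2015).

\bibitem{DSS} D. De Silva, O. Savin, Regularity of Lipschitz free boundaries for the thin one-phase problem, J. Eur. Math. Soc. 17 (2015).

\bibitem{EKPSS} M. Engelstein, A. Kauranen, M. Prats, G. Sakellaris, Y. Sire, Minimizers for the thin one-phase free boundary problem, Comm. Pure Appl. Math. 74 (2021).

\bibitem{FLS1} M. Friedrich, C. Labourie, K. Stinson, An epsilon-regularity result for Griffith almost-minimizers in the plane, arXiv:2310.07670.

\bibitem{FLS2} M. Friedrich, C. Labourie, K. Stinson, Hausdorff dimension of the singular set for Griffith almost-minimizers in the plane, arXiv:2510.08670.

\bibitem{GR} H. Gao, J. R. Rice, Shear stress intensity factors for a planar crack with slightly curved front, J. Appl. Mech. 53 (1986).

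\bibitem{Gr} M. A. Grinfeld, The stress driven instability in elastic crystals: mathematical models and physical manifestations, J. Nonlinear Sci. 3 (1993).

\bibitem{JW} P. W. Jones, T. H. Wolff, Hausdorff dimension of harmonic measures in the plane, Acta Math. 161 (1988).

\bibitem{KP1} Sh. Kholmatov, P. Piovano, A unified model for stress-driven rearrangement instabilities, arXiv:1902.06535.

\bibitem{KP2} Sh. Kholmatov, P. Piovano, Existence of minimizers for the SDRI model in 2d: wetting and dewetting regime with mismatch strain, arXiv:2006.06096.

\bibitem{KP3} Sh. Kholmatov, P. Piovano, Existence of minimizers for the SDRI model in $\R^n$: wetting and dewetting regimes with mismatch strain, arXiv:2305.10304.

\bibitem{La} C. Labourie, Uniform rectifiability of brittle fractures in linear elasticity, arXiv:2602.20381.

\bibitem{LL} C. Labourie, A. Lemenant, Epsilon-regularity for Griffith almost-minimizers in any dimension under a separating condition, arXiv:2211.16180.

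\bibitem{LLN} C. Labourie, A. Lemenant, M. Nahon, Regularity of planar Griffith minimizers with connected cracks through a monotonicity formula, arXiv:2611.09562.

\bibitem{LaLe} V. Lazarus, J.-B. Leblond, Three-dimensional crack-face weight functions for the semi-infinite interface crack I, J. Mech. Phys. Solids 46 (1998), 489--511.

\bibitem{OA} OpenAI, Interior regularity of planar Mumford--Shah minimizers, preprint (2026), github.com/openai/math.

\bibitem{Ri} J. R. Rice, First-order variation in elastic fields due to variation in location of a planar crack front, J. Appl. Mech. 52 (1985).

\bibitem{Suo} Z. Suo, Singularities, interfaces and cracks in dissimilar anisotropic media, Proc. Roy. Soc. London Ser. A 427 (1990).

\bibitem{Ta} J. E. Taylor, Boundary regularity for solutions to various capillarity and free boundary problems, Comm. Partial Differential Equations 2 (1977).

\bibitem{Wi} M. L. Williams, The stresses around a fault or crack in dissimilar media, Bull. Seismol. Soc. Amer. 49 (1959).

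\end{thebibliography}
\end{document}
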